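\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\del}{\delta}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\title{A Short Proof for $t$-intersecting Hypergraphs\\ with Minimum Positive Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le s\le k,t$ and $t\le r$, and consider the $n$-vertex $t$-intersecting $r$-graphs in which each $(r-s)$-set lies either in no edge or in more than $\binom{k-1}{s}$ edges. Spiro proved that, for large $n$, the largest of these consists of all $r$-sets with at least $k-s+t$ vertices in a fixed set of size $2k-2s+t$. We give a short, self-contained proof by reducing this to the equality case of Bollob\'as's set-pair inequality. The proof works for all $n\ge r^{k-s+t+2}$, which for $s=t=1$ confirms a bound suggested by Balogh, Lemons, and Palmer.
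\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a hypergraph $\cH$ whose edges are $r$-sets, that is, sets of size $r$. It is \textit{$t$-intersecting} if any two of its edges share at least $t$ vertices. The starting point for the study of such hypergraphs is the theorem of Erd\H{o}s, Ko, and Rado.

\begin{thm}[\cite{EKR}]
Let $t\le r$ and let $n$ be large in terms of $r$. Then every largest $t$-intersecting $r$-graph on $n$ vertices is the collection of all $r$-sets through some fixed $t$-set.
\end{thm}

Balogh, Lemons, and Palmer~\cite{BLP} asked how the answer changes under a lower bound on the non-zero codegrees.

\begin{defn}
The \textit{minimum positive $i$-degree} $\del_i^+(\cH)$ is the least number of edges containing an $i$-set, taken over the $i$-sets which lie in some edge. It is $\infty$ when there are no edges.
\end{defn}

The extremal examples have the following form.

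\begin{defn}
An \textit{$(a,b)$-kernel system} is an $r$-graph whose edges are all of the $r$-sets with at least $b$ vertices in some fixed $a$-set $X$.
\end{defn}

Using the delta-system method, they proved the following.

\begin{thm}[\cite{BLP}]\label{thm:BLP}
Let $1\le k\le r$ and let $n$ be large in terms of $r$. Then every largest $n$-vertex $1$-intersecting $r$-graph with $\del_{r-1}^+\ge k$ is a $(2k-1,k)$-kernel system.
\end{thm}

They suggested that $n\ge cr^{k+2}$ should be enough, with $c$ polynomial in $k$, and verified this for $k\le 3$. Frankl and Wang showed that $n\ge 28r$ is enough when $k=2$~\cite{FW1}. They later gave a short proof of Theorem~\ref{thm:BLP}, with a threshold that is exponential in $r$ for fixed $k$~\cite{FW2}. That proof passes to a smallest vertex set on which $\cH$ remains intersecting, bounds its size by a theorem of Tuza~\cite{Tuza}, and analyzes the smallest traces of edges on it.

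Spiro~\cite{Spiro} extended Theorem~\ref{thm:BLP} to $t$-intersecting hypergraphs and $(r-s)$-degrees. Our purpose is to give a simple proof of his theorem, which we state with an explicit bound on $n$.

\begin{thm}\label{thm:main}
Fix integers with $1\le s\le k,t$ and $t\le r$, and suppose $\cH$ is a $t$-intersecting $r$-graph on $n$ vertices satisfying $\del_{r-s}^+(\cH)>\binom{k-1}{s}$. If $r<k-s+t$, then $\cH$ has no edges. If $r\ge k-s+t$, $n\ge r^{k-s+t+2}$, and $\cH$ has as many edges as possible, then $\cH$ is a $(2k-2s+t,k-s+t)$-kernel system.
\end{thm}

In the first case the kernel system has no edges either, and in the second $n\ge r^{r+2}$ is always enough. Thus we recover the full statement of \cite[Theorem 1.3]{Spiro}, where $n$ is large in terms of $r$ alone. The best threshold indicated there is roughly $r^{rs(k-s+t)}$. For $s=t=1$, Theorem~\ref{thm:main} gives the bound suggested in \cite{BLP} with $c=1$.

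The proof in \cite{Spiro}, which is the only one we know of for general $s$ and $t$, constructs the set $X$ from the cores of two sunflowers. It then excludes edges with too few vertices in $X$ through an analysis of ``bad triples.'' Along the way it uses the sunflower lemma, a result of Mubayi and Zhao on sunflowers with small cores, and the Kruskal--Katona theorem. We need none of this. Instead we count the $(k-s+t)$-sets which meet every edge in at least $t$ vertices. A large $\cH$ must have at least $\binom{2k-2s+t}{k-s}$ of them, and the codegree condition pairs each with a $(k-s)$-set that misses it and meets all the others. This is exactly the extremal situation in Bollob\'as's set-pair inequality, and so $X$ appears with no further work.

\section{Proof of Theorem~\ref{thm:main}}

Throughout we fix $k,r,s,t$ as in the theorem, all hypergraphs have $n$ vertices, and
\[d=k-s,\qquad m=t+d,\qquad N=\binom{m+d}{m}.\]
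In this notation we are aiming for an $(m+d,m)$-kernel system. We write $D$ and $D'$ for the number of $r$-sets containing a given $m$-set and a given $(m+1)$-set, respectively. Thus $D=\binom{n-m}{r-m}$ and $D'=\binom{n-m-1}{r-m-1}$ when $r>m$, while $D=1$ and $D'=0$ when $r=m$.

For a set $R$, let $L(R)$ be the set of vertices outside $R$ which lie in an edge containing $R$. An $(r-s)$-set $R$ lies in at most $\binom{|L(R)|}{s}$ edges, so $\del_{r-s}^+(\cH)>\binom{k-1}{s}$ implies that
\begin{equation}\label{eq:star}
|L(R)|\ge k\quad\text{for every $(r-s)$-set $R$ contained in an edge.}\tag{$*$}
\end{equation}
This is the only consequence of the codegree condition that we use.

\begin{defn}
A set of vertices $Z$ is a \textit{cover} of $\cH$ if $|h\cap Z|\ge t$ for every $h\in\cH$.
\end{defn}

Our key lemma says that covers have at least $m$ vertices, and that a cover with exactly $m$ vertices is singled out by one edge. The device of minimizing an intersection and then exchanging vertices is taken from \cite{Spiro}, and forms of it for $s=t=1$ appear in \cite{BLP,FW2}.

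\begin{lem}\label{lem:key}
Let $\cH$ be an $r$-graph satisfying \eqref{eq:star}, let $Z$ be a cover with $|Z|\le m$, and let $P$ be a subset of an edge with $P\cap Z=\emptyset$. Then $|Z|=m$, and there is an edge $g\supseteq P$ with $|g\cap Z|=t$ such that every cover disjoint from $g\sm Z$ contains $Z$.
\end{lem}
\begin{proof}
Among the edges containing $P$, choose $g$ to minimize $|g\cap Z|$. Since $|g\cap Z|\ge t\ge s$, we can delete $s$ vertices of $g\cap Z$ from $g$ to get an $(r-s)$-set $R\supseteq P$. An edge containing $R$ and a vertex outside $R\cup Z$ would meet $Z$ in fewer vertices than $g$ does. Hence $L(R)\sub Z\sm R$, and
\[k\le |L(R)|\le |Z\sm R|=|Z|-|g\cap Z|+s\le m-t+s=k.\]
Equality holds throughout, so $|Z|=m$, $|g\cap Z|=t$, and $L(R)=Z\sm R$.

Now let $Z'$ be a cover disjoint from $g\sm Z$. Then $g\cap Z'$ has at least $t$ vertices and lies in the $t$-set $g\cap Z$, so the two sets are equal. It follows that $R\cap Z'=R\cap Z$, which has only $t-s$ vertices. Every edge containing $R$ must therefore have its other $s$ vertices in $Z'$, that is, $L(R)\sub Z'$. Thus $Z=(R\cap Z)\cup L(R)\sub Z'$.
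\end{proof}

To find covers we use the standard branching argument of Erd\H{o}s and Lov\'asz~\cite{EL}, which is also used in \cite{BLP,FW2}.

\begin{lem}\label{lem:branch}
Let $\cH$ be a non-empty $t$-intersecting $r$-graph satisfying \eqref{eq:star}. Then $r\ge m$, and there is a family $\cT$ of at most $r^m$ sets of size $m$ such that every edge contains a member of $\cT$. Moreover, an $m$-set which is not a cover lies in at most $rD'$ edges.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:key} with $P=\emptyset$, no set of size less than $m$ is a cover. Every edge is a cover, so $r\ge m$.

If $A$ is not a cover, fix an edge $g$ with $|g\cap A|<t$. Since $\cH$ is $t$-intersecting, every edge containing $A$ contains one of the at most $r$ sets $A\cup\{v\}$ with $v\in g\sm A$. When $|A|=m$ this gives the last assertion. To obtain $\cT$, start from the family $\{\emptyset\}$ and, for $m$ rounds, replace each current set $A$ by these sets $A\cup\{v\}$.
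\end{proof}

Our remaining ingredient is the equality case of the set-pair inequality of Bollob\'as~\cite{Bollobas}. For completeness we derive it from Katona's permutation argument~\cite{Katona}.

\begin{lem}[\cite{Bollobas}]\label{lem:pairs}
Let $A_1,\ldots,A_N$ be $m$-sets and $B_1,\ldots,B_N$ be $d$-sets, where $N=\binom{m+d}{m}$, such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. Then the $A_i$ are precisely the $m$-subsets of some $(m+d)$-set.
\end{lem}
\begin{proof}
Say that a linear order of the ground set has \textit{type $i$} if all of $A_i$ precedes all of $B_i$. An order cannot have two types $i\ne j$, since an element of $A_i\cap B_j$ and an element of $A_j\cap B_i$ would each precede the other. Each type accounts for a $1/N$ fraction of the orders, so every order has exactly one type.

Given $x\in A_i$ and $y\in B_i$, let $(A,B)$ be obtained from $(A_i,B_i)$ by exchanging $x$ and $y$. Take an order which begins with $A_i\sm\{x\}$, $x$, $y$, $B_i\sm \{y\}$. It has type $i$, and swapping $x$ and $y$ changes its type to some $j\ne i$. Only one pair has changed its relative order, so $y\in A_j$ and $x\in B_j$. Hence $A_j$ precedes $x$ in the new order, which forces $A_j=A$. Symmetrically, an order which ends with this sequence shows that $B_\ell=B$ for some $\ell$. Since $A\cap B=\emptyset$ we have $j=\ell$, so $(A,B)=(A_j,B_j)$.

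Repeating such exchanges, starting from $(A_1,B_1)$, shows that all $N$ of the $m$-subsets of $A_1\cup B_1$ occur among the $A_i$.
\end{proof}

Together these lemmas determine the structure of any $\cH$ with enough edges.

\begin{prop}\label{prop:large}
Let $r\ge m$, and let $\cH$ be a $t$-intersecting $r$-graph satisfying \eqref{eq:star} with
\[|\cH|>(N-1)D+r^{m+1}D'\qquad\text{and}\qquad |\cH|>Nr^{m+1}D'.\]
Then $\cH$ is contained in an $(m+d,m)$-kernel system.
\end{prop}
\begin{proof}
Take $\cT$ from Lemma~\ref{lem:branch}. Each member of $\cT$ lies in at most $D$ edges, and those which are not covers lie in at most $r^m\cdot rD'$ edges altogether. By the first inequality, $\cT$ contains $N$ distinct covers $Z_1,\ldots,Z_N$. Let $U$ be their union, so that $|U|\le mN\le rN$.

An edge with more than $m$ vertices in $U$ contains some $A\in\cT$ together with a vertex of $U\sm A$, so there are at most $r^m\cdot rN\cdot D'$ such edges. By the second inequality, some edge has at most $m$ vertices in $U$. This edge contains an $(r-m)$-set $P$ disjoint from $U$.

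Apply Lemma~\ref{lem:key} to $Z_i$ and $P$ to get an edge $g_i$, and let
\[B_i=g_i\sm(Z_i\cup P).\]
Then $B_i$ is disjoint from $Z_i$ and has $r-t-(r-m)=d$ vertices. If $Z_j$ is disjoint from $B_i$, then it is disjoint from $B_i\cup P=g_i\sm Z_i$, so it contains $Z_i$ and hence $j=i$. By Lemma~\ref{lem:pairs}, the covers $Z_i$ are all of the $m$-subsets of an $(m+d)$-set $X$.

Suppose an edge $h$ had $|h\cap X|<m$. Deleting $d$ vertices from $X$, as many of them as possible from $h$, would leave an $m$-set meeting $h$ in fewer than $m-d=t$ vertices. This $m$-set is a cover, a contradiction.
\end{proof}

All that is left is to compare $\cH$ with a kernel system.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r<m$, then $\cH$ is empty by Lemma~\ref{lem:branch}. Assume that $r\ge m$ and $n\ge r^{m+2}$. Since $d<r$, we have $n\ge r+d$.

Let $\cK$ be the $(m+d,m)$-kernel system on a set $X$, so that its edges are the $r$-sets which miss at most $d$ vertices of $X$. Two edges share at least $m-d=t$ vertices of $X$. An $(r-s)$-set $R$ inside an edge misses at most $d+s=k$ vertices of $X$, and as $n-|R|\ge k$ we can extend $X\sm R$ to a $k$-set disjoint from $R$. Adding any $s$ vertices of this $k$-set to $R$ gives an edge, so $\del_{r-s}^+(\cK)\ge\binom{k}{s}>\binom{k-1}{s}$.

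Thus $\cK$ satisfies the hypotheses, and $|\cH|\ge|\cK|$ by maximality. Each $m$-subset of $X$ lies in $D$ edges of $\cK$, at most $dD'$ of which contain another vertex of $X$. Therefore
\[|\cH|\ge|\cK|\ge N(D-dD').\]
Both inequalities in Proposition~\ref{prop:large} follow once we know that
\[D>(r^{m+1}+Nd)D'.\]
This is clear for $r=m$, where $D'=0$. For $r>m$ we have $Nd\le (m+1)^d d\le r^{d+1}\le r^m$ and $m<r^m$, so
\[\frac{D}{D'}=\frac{n-m}{r-m}>\frac{r^{m+2}-r^m}{r-1}=r^{m+1}+r^m\ge r^{m+1}+Nd.\]
Hence $\cH$ is contained in an $(m+d,m)$-kernel system, and since $|\cH|\ge|\cK|$ it is the whole system.
\end{proof}

The same proof shows that Theorem~\ref{thm:main} holds with the codegree condition replaced by the weaker condition \eqref{eq:star}. So what matters is that the edges through an $(r-s)$-set span at least $k$ further vertices, and not how many such edges there are. This explains why assuming $\del_{r-s}^+>\binom{k-1}{s}$ leads to the same extremal hypergraph as assuming $\del_{r-s}^+\ge\binom{k}{s}$.

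Beyond the main theorem, it is remarked in \cite{Spiro} that under the codegree condition $\cH$ lies in a kernel system as soon as $|\cH|\gg n^{r-m-1}$, and always when $r=m$. Proposition~\ref{prop:large} requires more edges than this, and we do not reprove that remark. In fact it is false under \eqref{eq:star} alone. For $r=k=4$ and $s=t=2$, the complements of the seven lines of the Fano plane form a $2$-intersecting $4$-graph satisfying \eqref{eq:star}. They span seven vertices, so they lie in no $(6,4)$-kernel system.

\end{document}
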